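\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newcommand{\A}{\mathbb A}\newcommand{\C}{\mathbb C}\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\lie}[1]{\mathfrak{#1}}\newcommand{\Oh}{\mathcal O}
\newcommand{\V}{\mathcal V}\newcommand{\GG}{\mathcal G}\newcommand{\bs}{\backslash}
\newcommand{\mn}{\mathrm{min}}\newcommand{\ntm}{\mathrm{ntm}}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\vol}{vol}\DeclareMathOperator{\SO}{SO}

\begin{document}
\title{Small automorphic representations and cocompact lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

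\begin{abstract}
We prove that the spherical minimal representation of a split real group of type $D_n$ ($n\ge5$), $E_6$, $E_7$ or $E_8$ does not occur in $L^2(\Gamma\bs\GG)$ for any cocompact lattice $\Gamma$, assumed to be a congruence lattice in type $E_6$. The same holds for the next-to-minimal representations of $E_7$ and $E_8$. Compact quotients therefore have a larger spectral gap than property (T) provides. The proof combines Fourier coefficients with a Jacquet--Langlands correspondence, established for all simple groups, for representations that are sufficiently non-tempered at one place. In string theory the result means that the $R^4$ coupling forces the moduli space to have a cusp.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}
Let $G$ be a simple group over a number field $F$ with adele ring $\A$, and write $[G]=G(F)\bs G(\A)$. On a split group, the smallest automorphic representations are well understood through their Fourier coefficients. Following work on minimal representations \cite{GRS97,MS12}, Ahl\'en, Gustafsson, Kleinschmidt, Liu and Persson \cite{AGKLP} expanded minimal and next-to-minimal forms on $\mathrm{SL}_n$ in degenerate Whittaker coefficients. This was extended to all split simply-laced groups in \cite{GGKPS}.

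Fourier coefficients also explain why smallness is rigid. A rational character of a unipotent group has the same rank at every place, so smallness of one local component passes to the others. This principle is due to Howe \cite{H81} and Kazhdan \cite{Ka90}, and was developed further in \cite{GS05,BS16}.

All of this requires a rational unipotent subgroup. If $[G]$ is compact there is none, and the first question is whether small automorphic forms exist at all. In type $A$ they do, as theta lifts to anisotropic unitary groups \cite{Ka77}. In types $D$ and $E$, Arthur's conjectures \cite{A89} predict that they cannot exist if $G$ is compact at a real place. The reason is that a minimal representation has singular infinitesimal character, and a representation of a compact group does not. For orthogonal groups such questions can be approached through the endoscopic classification, as in \cite{BeC13}. For exceptional groups we know of no earlier proof. In this paper we prove the prediction.

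We compare the trace formulas of $G$ and of its quasi-split inner form, and then take Fourier coefficients on the latter. Kottwitz \cite{K88} used such a comparison to isolate the trivial representation, and Clozel \cite{Cl03} used trace formula transfers to bound non-tempered spectra. The stable trace formula \cite{A03} is the general framework for these comparisons. It rests on weighted fundamental lemmas, whose remaining cases are the subject of the recent preprints \cite{HD26,WFL26}. We use none of this machinery beyond the regular elliptic terms. Our observation is that the terms which fail to match can simply be counted, and that there are too few of them to hide a small representation.

\subsection{Summary of results}
Throughout, $G$ is simply connected and absolutely almost simple, and $G^*$ is its quasi-split inner form. Let $\Phi$ be the root system, $W$ the Weyl group and $\rho$ the Weyl vector. They live in a Euclidean space $\lie a$, which we identify with its dual. In the simply-laced case roots have squared length $2$.

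Let $v$ be a place at which $G$ splits, so that $G(F_v)=G^*(F_v)$. For $\nu\in\lie a_\C$, let $\pi_v(\nu)$ be the spherical constituent of the normalized unramified principal series with parameter $\nu$. Thus $\pi_v(\rho)$ is the trivial representation.

For a character $\kappa\ne1$ of the coroot lattice, the roots $\alpha$ with $\kappa(\alpha^\vee)=1$ form a proper subsystem $\Phi_\kappa$, with Weyl vector $\rho_\kappa$. These are the root systems of the proper endoscopic groups and proper Levi subgroups. Put
\[
\rho_0=\max_{\kappa\neq1}|\rho_\kappa| .
\]
Two test functions on $G(F_w)$ and $G^*(F_w)$ \emph{match} if they have the same regular stable orbital integrals. We use Tamagawa measures.

\begin{mainthm}\label{thm:A}
Let $G$ split at $v$. Let $f^v=\otimes_{w\ne v}f_w$ and $f^{*v}=\otimes_{w\ne v}f_w^*$ be matching smooth compactly supported functions on $G(\A^v)$ and $G^*(\A^v)$. Suppose that for some place $q$, both $f_q$ and $f^*_q$ are supported on regular semisimple elements. Then for every $\nu\in\lie a$ with $|\nu|>\rho_0$,
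\begin{equation}\label{eq:JL}
\sum_{\pi_v\cong\pi_v(\nu)}m(\pi)\tr\pi^v(f^v)
=\sum_{\pi^*_v\cong\pi_v(\nu)}m(\pi^*)\tr\pi^{*v}(f^{*v}).
\end{equation}
The sums run over the discrete spectra of $L^2([G])$ and $L^2([G^*])$, and $m$ denotes multiplicity.
\end{mainthm}

In types $D$ and $E$, let $\omega_i$ be the fundamental weights in Bourbaki's numbering, and let $b$ be the branch node. The minimal and next-to-minimal representations have the parameters
\[
\nu_\mn=\rho-\omega_b,\qquad \nu_\ntm=\rho-\omega_4-\omega_6\quad(E_7,E_8).
\]
Table~\ref{tab:norms} shows that Theorem~\ref{thm:A} applies to them.

\begin{table}[h]
\caption{Here $s_n=1^2+2^2+\dots+(n-2)^2$.}\label{tab:norms}
\begin{tabular}{|c|c|c|c|c|c|}\hline
$\Phi$&$|\rho|^2$&$|\nu_\mn|^2$&$|\nu_\ntm|^2$&$\rho_0^2$&attained by\\\hline
$D_n$, $n\ge5$&$s_n+(n-1)^2$&$s_n+1$&&$s_n$&$D_{n-1}$\\
$E_6$&$78$&$42$&&$30$&$D_5$\\
$E_7$&$199.5$&$115.5$&$79.5$&$78$&$E_6$\\
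$E_8$&$620$&$380$&$260$&$200$&$E_7+A_1$\\\hline
\end{tabular}
\end{table}

\begin{mainthm}\label{thm:B}
Let $G$ be of type $D_n$ $(n\ge5)$, $E_6$, $E_7$ or $E_8$ and split at $v$. Let $\pi\subset L^2([G])$ be irreducible. Suppose that
\begin{enumerate}
\item[(i)] $\pi_v\cong\pi_v(\nu_\mn)$, or
\item[(ii)] $G$ is of type $E_7$ or $E_8$, $v$ is archimedean and $\pi_v\cong\pi_v(\nu_\ntm)$.
\end{enumerate}
Then $G(F_u)$ is non-compact for every real place $u$.
\end{mainthm}

In (i) the place $v$ may be finite. For example, no automorphic representation of a definite form of $E_8$ is minimal at any prime.

Now let $\GG$ be the group of real points of the split simply connected group of one of these types, with maximal compact subgroup $K$.

\begin{mainthm}\label{thm:C}
Let $\Gamma\subset\GG$ be a cocompact lattice, assumed to be a congruence lattice in type $E_6$. Then $\pi(\nu_\mn)$ does not occur in $L^2(\Gamma\bs\GG)$. In types $E_7$ and $E_8$, neither does $\pi(\nu_\ntm)$.

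In type $E_8$, an arbitrary lattice has a finite index subgroup for which one of these representations occurs if and only if it is commensurable with a conjugate of $E_8(\Z)$.
\end{mainthm}

Normalize the Laplacian so that its eigenvalue on the spherical vector of $\pi(\nu)$ is $|\rho|^2-(\nu,\nu)$, and let $\lambda_1$ be its first non-zero eigenvalue on $\Gamma\bs\GG/K$. For $\Gamma=E_n(\Z)$ with $n=6,7,8$, the minimal representation gives the eigenvalues $36$, $84$ and $240$. These are the best bounds obtainable from unitarity alone.

\begin{mainthm}\label{thm:D}
For every cocompact lattice $\Gamma$ as in Theorem~\ref{thm:C},
\[
\lambda_1\ge48\quad(E_6),\qquad \lambda_1>120\quad(E_7),\qquad\lambda_1\ge420\quad(E_8).
\]
\end{mainthm}

Arthur's conjectures suggest that the best constants are $48$, $121.5$ and $420.5$; we do not prove this. We also do not treat components $\pi_v$ that are non-spherical or live on a non-split group. The hypothesis in type $E_6$ is present because the congruence subgroup problem is open for some anisotropic groups of that type.

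\subsection{Applications in string theory}
In maximally supersymmetric string theory in dimensions $5$, $4$ and $3$, the coefficient of the $R^4$ interaction is a non-zero function on a quotient $\Gamma\bs E_n(\R)/K$, with $n=6,7,8$. Supersymmetry makes it a Laplace eigenfunction, with eigenvalue $36$, $84$ or $240$ in our normalization \cite{GMV15}. The duality group $\Gamma=E_n(\Z)$ is usually an input \cite{HT95}.

Assume only that $\Gamma$ is a lattice (a congruence lattice if $n=6$). By Theorem~\ref{thm:D}, the Laplace equation alone then forces the moduli space to be non-compact, as conjectured by Ooguri and Vafa \cite{OV07}. In three dimensions it determines $\Gamma$ up to commensurability.

\section{Nilpotent orbits and Fourier coefficients}\label{sec:fourier}

In this section $G$ is quasi-split of type $D_n$ $(n\ge5)$, $E_6$, $E_7$ or $E_8$. We fix a Borel subgroup over $F$ with unipotent radical $N$, and an irreducible $\pi\subset L^2([G])$ with space of smooth vectors $\pi^\infty$. The place $u$ is real.

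For an archimedean place $w$, an embedding $F\to\C$ inducing $w$ gives an action of the enveloping algebra $U(\lie g)$ of the complex Lie algebra on $\pi^\infty$. Let $\V(\pi_w)\subset\lie g^*\cong\lie g$ be the zero set of $\operatorname{gr}\Ann\pi_w$. It is a closed union of nilpotent orbits, and its dimension is the Gelfand--Kirillov dimension of $U(\lie g)/\Ann\pi_w$. We need two local facts.

\begin{itemize}
\item For archimedean $v$, $\V(\pi_v(\nu_\mn))$ is the closure of the minimal orbit. In types $E_7$ and $E_8$, $\V(\pi_v(\nu_\ntm))$ is the closure of the orbit $2A_1$, of dimension $52$ and $92$ respectively. See \cite{BV85} and the appendix by Ciubotaru and Trapa to \cite{GMV15}.
\item For finite $v$, the wave-front set of $\pi_v(\nu_\mn)$ is the closure of the minimal orbit \cite{Sa94,GS05}. Hence it has no generalized Whittaker functional attached to a larger orbit \cite{MW87,Va14}.
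\end{itemize}

\begin{lem}\label{lem:dense}
Let $y\in U(\lie g)$ act at $u$. If $(y\varphi)(1)=0$ for all $\varphi\in\pi^\infty$, then $y\in\Ann\pi_u$.
\end{lem}
\begin{proof}
Since $y$ commutes with $G(\A^u)$, the function $y\varphi$ vanishes on $G(F)G(\A^u)$. This set is dense in $G(\A)$ by weak approximation.
\end{proof}

The next lemma is a form of Howe's rank argument. An orbit has \emph{height two} if its Dynkin grading satisfies $\lie g_i=0$ for $i>2$. The orbits of type $2A_1$ (there are two in type $D_n$) and the orbit $(3A_1)''$ of $E_7$ have height two, and their weighted diagrams are Galois invariant.

\begin{lem}\label{lem:two}
Let $\Oh$ be one of these orbits. Suppose that $v$ is archimedean and $\Oh\not\subset\V(\pi_v)$, or that $v$ is finite and $\pi_v$ has no generalized Whittaker functional attached to $\Oh$. Then $\Oh\not\subset\V(\pi_u)$.
\end{lem}
\begin{proof}
The grading is defined over $F$, and $Z=\exp\lie g_2$ is abelian. For $x\in\lie g_{-2}$ put
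\[
p(x)=\det\bigl(\ad(x)^2:\lie g_2\to\lie g_{-2}\bigr).
\]
Then $p(x)\ne0$ exactly when $x\in\Oh$. We regard $p$ as a homogeneous element of $S(\lie g_2)=U(\lie g_2)$, say of degree $d$. For $\varphi\in\pi^\infty$ consider the Fourier coefficients
\[
\mathcal F_x(\varphi)=\int_{[Z]}\varphi(z)\,\psi(\langle x,\log z\rangle)^{-1}dz,\qquad x\in\lie g_{-2}(F),
\]
where $\psi$ is a non-trivial character of $F\bs\A$.

We claim that $\mathcal F_x=0$ if $p(x)\neq0$. For finite $v$ this is the hypothesis. Let $v$ be archimedean. The $\lie g_{-2}$-component of any $y\in\lie g$ is a limit of scalar multiples of conjugates of $y$. Hence $p$ vanishes on $\V(\pi_v)$, and $p^m\in\operatorname{gr}\Ann\pi_v$ for some $m$. Lift $p^m$ to an element of $\Ann\pi_v$ of filtration degree $md$ and weight $2md$. This weight does not occur in lower degree, so the lift is $p^m$ itself. Applying it to $\varphi$ gives $p(x)^m\mathcal F_x(\varphi)=0$, which proves the claim.

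Now let $p$ act at $u$. It multiplies $\mathcal F_x$ by a constant times $p(x)$. So all Fourier coefficients of $p\varphi$ along $Z$ vanish, and $(p\varphi)(1)=0$. By Lemma~\ref{lem:dense}, $p\in\Ann\pi_u$. Therefore $p$ vanishes on $\V(\pi_u)$, which consequently does not contain $\Oh$.
\end{proof}

The remaining orbit of type $3A_1$ requires non-abelian Fourier coefficients. We use the first steps of Kostant's cascade, as in \cite{BS16}.

\begin{lem}\label{lem:three}
Let $G$ be of type $E_7$ or $E_8$, let $v$ be archimedean, and let $\Oh$ be the orbit $(3A_1)'$ or $3A_1$ respectively. If $\Oh\subset\V(\pi_u)$, then $\dim\V(\pi_v)$ is at least $56$ or $104$ respectively.
\end{lem}
\begin{proof}
Let $\theta_1,\theta_2,\theta_3$ be the highest roots of the successive orthogonal subsystems $E_7\supset D_6\supset D_4$, respectively $E_8\supset E_7\supset D_6$. Then $e=e_{-\theta_1}+e_{-\theta_2}+e_{-\theta_3}$ lies in $\Oh$.

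Let $\lie n_0=\lie n$, and let $\lie n_i$ be spanned by the positive root spaces orthogonal to $\theta_1,\dots,\theta_i$. Then $\lie n_{i-1}=\lie h_i\oplus\lie n_i$, where $\lie h_i$ is a Heisenberg ideal of dimension $d_i+1$ with centre spanned by $e_{\theta_i}$. Here $(d_1,d_2,d_3)$ is $(32,16,8)$, respectively $(56,32,16)$.

Suppose that $\xi_{i-1}\in\lie n_{i-1}^*$ does not vanish on $e_{\theta_i}$. Its $\exp\lie h_i$-orbit contains exactly one element that vanishes on the other root spaces of $\lie h_i$. Let $\xi_i$ be the restriction of that element to $\lie n_i$. The map $\xi_{i-1}\mapsto\xi_i$ is equivariant, homogeneous, and polynomial up to powers of $\xi_{i-1}(e_{\theta_i})$. It lowers the dimension of the coadjoint orbit by $d_i$. So for suitable large $k_1$ and $k_2$,
\[
z(\xi_0)=\xi_0(e_{\theta_1})^{k_1}\,\xi_1(e_{\theta_2})^{k_2}\,\xi_2(e_{\theta_3})
\]
is a homogeneous $N$-invariant polynomial over $F$. It satisfies $z(e)\ne0$, and $z(\xi)\neq0$ implies $\dim N\xi\ge d_1+d_2+d_3$.

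Since $e\in\V(\pi_u)$, the symmetrization $\tilde z\in U(\lie n)$ of $z$ does not annihilate $\pi_u$. By Lemma~\ref{lem:dense}, it does not annihilate the restriction of $\pi^\infty$ to $[N]$. The space $L^2([N])$ is the direct sum of the representations $\sigma_\xi$ attached to the rational coadjoint orbits \cite{Mo65}, and $\tilde z$ acts on $\sigma_\xi$ by a constant times $z(\xi)$. Hence there is a non-zero $N(\A)$-map $\pi^\infty\to\sigma_\xi^\infty$ with $z(\xi)\ne0$.

It follows that $U(\lie n)\cap\Ann\pi_v\subset\Ann\sigma_{\xi,v}$. The quotient $U(\lie n)/\Ann\sigma_{\xi,v}$ is a Weyl algebra of Gelfand--Kirillov dimension $\dim N\xi$ \cite[Chapter 6]{Di}. It is a subquotient of $U(\lie g)/\Ann\pi_v$, so $\dim\V(\pi_v)\ge d_1+d_2+d_3$.
\end{proof}

We call a representation of $G(F_u)$ \emph{cohomological} if it has non-zero $(\lie g,K)$-cohomology with coefficients in some finite-dimensional representation.

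\begin{lem}\label{lem:coh}
Suppose that $G(F_u)$ has a compact Cartan subgroup, and let $\sigma$ be a non-trivial irreducible unitary cohomological representation. Then $\V(\sigma)$ contains an orbit of type $2A_1$. In types $E_7$ and $E_8$ it contains an orbit of type $3A_1$.
\end{lem}
\begin{proof}
Write $\lie g=\lie k\oplus\lie p$. By \cite{VZ84}, $\sigma=A_{\lie q}(\lambda)$, where $\lie q=\lie l\oplus\lie u$ is defined by an element $Y$ of the compact Cartan subalgebra. Moreover $\lie u\cap\lie p\subset\V(\sigma)$ \cite[Lemma 2.7]{Ko98}. The number $s=\dim(\lie u\cap\lie p)$ is at least the real rank $l$, and in type $E$ it is bounded below by \cite[Table 8.2]{VZ84}. The cases are as follows.
\[
\begin{array}{c|ccccc}
&\lie{so}(n,n)&\lie{so}(n+1,n-1)&E_{6(2)}&E_{7(7)}&E_{8(8)}\\\hline
l&n&n-1&4&7&8\\
\dim\lie p&n^2&n^2-1&40&70&128\\
s\ge&n&n-1&8&15&29\\
2sl/\dim\lie p\ge&2&4/3&8/5&3&29/8
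\end{array}
\]
There is a set of $l$ mutually orthogonal non-compact roots. In each case $\lie p$ is irreducible with all weights of the same length, so the Weyl group of $K$ permutes the non-compact roots transitively. Exactly $2s$ of these roots are non-zero on $Y$. By averaging, some translate of our set contains at least $2sl/\dim\lie p$ roots that are non-zero on $Y$. After changing signs they are roots of $\lie u\cap\lie p$. The sum of two of the corresponding root vectors is of type $2A_1$, and the sum of three is of type $3A_1$.
\end{proof}

\begin{prop}\label{prop:rigid}
Suppose that $G$ splits at $v$, that $\pi_v$ satisfies \textup{(i)} or \textup{(ii)} of Theorem~\ref{thm:B}, and that $G(F_u)$ has a compact Cartan subgroup. Then $\pi_u$ is not cohomological.
\end{prop}
\begin{proof}
If $\pi_u$ were trivial, $\pi$ would be trivial by strong approximation. In case (i), Lemma~\ref{lem:two} shows that $\V(\pi_u)$ contains no orbit of type $2A_1$. In case (ii), Lemmas~\ref{lem:two} and~\ref{lem:three} show that it contains no orbit of type $3A_1$, because $56>52$ and $104>92$. Now apply Lemma~\ref{lem:coh}.
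\end{proof}

\section{Proof of theorem \ref{thm:A}}\label{sec:A}

We first fix notation. Let $c:G\to\lie c$ be the Steinberg map. Its target is the same for $G$ and $G^*$. Let $D$ be the discriminant on $\lie c$. Since $G$ is simply connected, a point $a\in\lie c(F)$ with $D(a)\ne0$ determines a regular stable class in $G^*(F)$, and a torus $T_a$, which is the centralizer of any element with invariant $a$. We write $\SO_a$ for the sum of the orbital integrals over all local, or all adelic, classes with invariant $a$.

For an element $t$ of a maximal torus and a place $w$, extended to $\bar F$, define $X_w(t)\in\lie a$ by
\[
(\chi,X_w(t))=\log|\chi(t)|_w\quad\text{for all characters }\chi.
\]
Let $K_v$ be the standard maximal compact subgroup of $G(F_v)$. Let $B_R$ be the union of the double cosets $K_vtK_v$ with $t$ in the split torus and $|X_v(t)|\le R$. Every semisimple $\gamma\in B_R$ satisfies $|X_v(\gamma)|\le R$. Let $\Xi$ be Harish-Chandra's spherical function. For a smooth compactly supported bi-$K_v$-invariant function $h$, let $\hat h(\nu)=\tr\pi_v(\nu)(h)$ and $\|h\|=\sup|h|/\Xi$.

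Fix $f^v$ and $f^{*v}$ as in the theorem; implied constants may depend on them. Fix a finite set $S\ni v$ of places, consisting of all places above some set of places of $\Q$, outside which $G$ is unramified and $f_w=f_w^*$ is the unit of the spherical Hecke algebra. Put $f=f^v\otimes h$, $f^*=f^{*v}\otimes h$ and
\[
\Delta(h)=J^G(f)-J^{G^*}(f^*),
\]
where $J$ is the distribution in Arthur's non-invariant trace formula \cite{A05}.

\begin{prop}\label{prop:geom}
If $h$ is supported in $B_R$ with $R\ge1$, then for every $\epsilon>0$
\[
|\Delta(h)|\ll_\epsilon\|h\|\,e^{(\rho_0+\epsilon)R}.
\]
\end{prop}
\begin{proof}
Because of the condition at $q$, only regular semisimple classes contribute to the geometric side. By \cite[Theorem 11.2]{A05}, the class of an element $\gamma$ with centralizer $T$, elliptic in the Levi subgroup $M$, contributes
\begin{equation}\label{eq:weighted}
\vol\bigl(T(F)\bs T(\A)^1\bigr)\int_{T(\A)\bs G(\A)}f(x^{-1}\gamma x)\,v_M(x)\,dx .
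\end{equation}
Lemma~\ref{lem:orb} gives, uniformly in $a$,
\begin{equation}\label{eq:SO}
\SO_a(|f|)\ll_\epsilon\|h\|\,e^{\epsilon R}.
\end{equation}
This bound, and the estimates that follow, hold equally for $G^*$ and $f^*$.

\emph{Non-elliptic terms.} Let $M\ne G$. The volume in \eqref{eq:weighted}, multiplied by the number of rational classes in an adelic class, is bounded by Ono's formula for the Tamagawa number of $T$. By Lemma~\ref{lem:weight}, $v_M(x)\ll R^{\dim\lie a}$ on the support of the integrand. Hence the classes with a given invariant $a$ contribute $O_\epsilon(\|h\|e^{\epsilon R})$ in total.

If \eqref{eq:weighted} is non-zero, the Iwasawa decomposition shows that $\gamma$ is $M(F_w)$-conjugate to an integral element of $M$ for all $w\notin S$. Also $X_w(\gamma)$ is bounded for $w\in S\setminus\{v\}$, and $|X_v(\gamma)|\le R$. By Lemma~\ref{lem:count}, only $O_\epsilon(e^{(\rho_0+\epsilon)R})$ invariants $a$ occur.

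\emph{Elliptic terms.} The group $G$ satisfies the Hasse principle \cite{PlR} and has Tamagawa number one \cite{K88}. So by \cite[\S9]{K86} the regular elliptic terms add up to
\[
\sum_a\ \sum_{\kappa\in\hat T_a^{\,\mathrm{Gal}}}\mathrm O_a^\kappa(f).
\]
Here $a$ runs over the points with $T_a$ anisotropic, and $\hat T_a$ is the dual torus. The inner sum has boundedly many terms. The $\kappa$-orbital integral $\mathrm O^\kappa_a(f)$ is a product of local factors, satisfies $|\mathrm O_a^\kappa(f)|\le\SO_a(|f|)$, and equals $\SO_a(f)$ for $\kappa=1$. Since $f$ and $f^*$ match, the terms with $\kappa=1$ cancel in $\Delta(h)$.

A pair $(a,\kappa)$ with $\kappa\ne1$ comes from an element $\gamma'\in G'(F)$, where $G'$ is an elliptic endoscopic group with root system $\Phi_\kappa$ \cite[Lemma 9.7]{K86}. If $G'$ is ramified at some $w\notin S$, the local factor at $w$ vanishes \cite[Proposition 7.5]{K86}. This leaves finitely many endoscopic data, independently of $h$. For these, at all places outside a larger finite set, the fundamental lemma \cite{W06,N10} identifies the local factor with a multiple of the stable orbital integral at $\gamma'$ of the unit element for $G'$. So if $\mathrm O_a^\kappa(f)\neq0$, then $\gamma'$ is stably conjugate to an integral element at those places. By Lemma~\ref{lem:count}, there are $O_\epsilon(e^{(\rho_0+\epsilon)R})$ such pairs $(a,\kappa)$. Together with \eqref{eq:SO}, this proves the proposition.
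\end{proof}

\begin{proof}[\bf Proof of theorem \ref{thm:A}]
Let $\mathcal U$ be the spherical unitary dual of $G(F_v)$. For $\nu\in\mathcal U$, let $b(\nu)$ be the difference of the two sides of \eqref{eq:JL}. Let $\nu_0\in\mathcal U$ be real with $|\nu_0|>\rho_0$. We must show that $b(\nu_0)=0$.

For $X=X_v(t)$, with $t$ in the split torus, put
\[
Q(\nu)=\sum_{w\in W}\bigl(e^{(w\nu,X)}+e^{-(w\nu,X)}\bigr),\qquad r=2|W|\,e^{(\rho_0+\epsilon)|X|}.
\]
Choose $\epsilon$ small, and $X$ large and nearly parallel to $\nu_0$, so that $Q(\nu_0)>r$. The function $Q$ is bounded on $\mathcal U$. It is real there, because $-\bar\nu$ and $\nu$ define the same representation.

Fix $h$, and define $h_k$ by $\hat h_k=\hat hQ^k$. By the Paley--Wiener theorem, or the Satake isomorphism, $h_k$ is supported in $B_{k|X|+O(1)}$. On the tempered spectrum $|Q|\le2|W|$ and the spherical functions are bounded by $\Xi$. The inversion formula therefore gives $\|h_k\|\ll(2|W|)^k$. By Proposition~\ref{prop:geom}, $\Delta(h_k)\ll r^k$.

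We turn to the spectral side. By \cite[Theorem 3 and Corollary 1]{FLM11}, $J^G(f)$ is the trace of $f$ on the discrete spectrum plus finitely many terms of the form
\[
\int\tr\bigl(\mathcal M(\lambda)\,I_P(\lambda,f)\bigr)\,d\lambda .
\]
Here $P=MU$ is a proper parabolic subgroup, $\lambda$ is imaginary, $I_P(\lambda)$ is induced from the discrete spectrum of $M$, and $\mathcal M(\lambda)$ does not depend on $f$. All terms converge in trace norm.

A unitary spherical representation of $M(F_v)$ has bounded spherical function, so its parameter has real part of norm at most $|\rho_M|\le\rho_0$. Replacing $h$ by $h_k$ thus multiplies $I_P(\lambda,f)$ on the right by an operator of norm at most $r^k$. So these terms are $O(r^k)$, and likewise for $G^*$. We conclude that
\begin{equation}\label{eq:moments}
\sum_{\nu\in\mathcal U}b(\nu)\hat h(\nu)Q(\nu)^k\ll r^k\quad(k\ge0),\qquad
\sum_{\nu\in\mathcal U}|b(\nu)\hat h(\nu)|<\infty .
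\end{equation}

Consider the function $s(z)=\sum_\nu b(\nu)\hat h(\nu)/(z-Q(\nu))$ on the upper half-plane. By \eqref{eq:moments}, its expansion at infinity converges for $|z|>r$. So $s$ extends holomorphically across $x=Q(\nu_0)$, and dominated convergence gives
\[
\sum_{Q(\nu)=x}b(\nu)\hat h(\nu)=\lim_{y\downarrow0}iy\,s(x+iy)=0 .
\]
This holds for every $h$. The functions $\hat h$ form an algebra that separates the points of $\mathcal U$ and is closed under conjugation, so they are dense in $C_0(\mathcal U)$. Fix $h'$ with $\hat h'(\nu_0)\ne0$. The finite measure $\sum_{Q(\nu)=x}b(\nu)\hat h'(\nu)\delta_\nu$ annihilates every $\hat h$, and is therefore zero. Hence $b(\nu_0)=0$.
\end{proof}

\section{Proof of theorem \ref{thm:B}}

Suppose that $G(F_u)$ is compact. Then $u\ne v$, the quotient $[G]$ is compact, and $G^*(F_u)$ has a compact Cartan subgroup. Let $\nu$ be the parameter of $\pi_v$. We will choose matching functions for which the right side of \eqref{eq:JL} vanishes and the left side does not. Since $|\nu|>\rho_0$, this contradicts Theorem~\ref{thm:A}.

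\subsection*{The place $u$}
The representation $V=\pi_u$ is finite-dimensional. Let $f_u$ be the character of $V^*$, divided by the volume of $G(F_u)$. On $G^*(F_u)$ there is a smooth compactly supported Euler--Poincar\'e function whose trace on an irreducible representation $\sigma$ is
\[
\sum_i(-1)^i\dim H^i(\lie g,K;\sigma\otimes V^*).
\]
Its regular orbital integrals vanish at non-elliptic elements, and equal $\tr V^*(\gamma)/\vol(T)$ at an elliptic element $\gamma$ with centralizer $T$ \cite{CD90,La91}. So a constant multiple $f_u^*$ of this function matches $f_u$.

By Proposition~\ref{prop:rigid}, $\tr\pi_u^*(f_u^*)=0$ for every $\pi^*$ on the right side of \eqref{eq:JL}. That side therefore vanishes, whatever the remaining test functions are.

\subsection*{The place $q$}
Choose a finite place $q\ne v$ at which $G$ splits and $\pi_q$ is spherical. Let $I$ be the standard Iwahori subgroup, let $t$ be a strictly dominant element of the split torus, and let $f_q=f_q^*$ be the characteristic function of $ItI$. This double coset consists of regular semisimple elements. For admissible $\sigma$, Casselman's theorem \cite{Ca77} gives
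\[
\tr\sigma(f_q)=c(t)\sum_\chi\chi(t).
\]
Here $c(t)>0$ is independent of $\sigma$, and $\chi$ runs with multiplicity over the unramified characters in the Jacquet module of $\sigma$. There are $\dim\sigma^I$ of them.

At the finite places $w\ne q,v$, let $f_w$ be the idempotent of a compact open subgroup with $\pi_w(f_w)\neq0$. Consider the terms $\pi'$ on the left side of \eqref{eq:JL} that agree with $\pi$ at all archimedean places and have non-zero fixed vectors at the chosen level. There are finitely many, and $\pi$ is one of them. The sum of their traces at the finite places other than $v$ is $c(t)\sum_\chi n_\chi\chi(t)$, a non-empty finite sum with all $n_\chi>0$. By linear independence of characters of a semigroup, it is non-zero for some $t$. We fix such a $t$.

\subsection*{The remaining places}
The left side of \eqref{eq:JL} is now an absolutely convergent sum of characters of irreducible unitary representations of $\prod G(F_w)$, the product being over the archimedean places $w\ne u,v$. The coefficient of $\otimes_w\pi_w$ is non-zero. By linear independence of characters \cite[Lemma 6.1]{LL79}, the sum is non-zero for some choice of the $f_w$ at these places.

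Finally, every $f_w$ has a matching function $f_w^*$, by \cite{W97} at finite places and by \cite{Sh79,Bo94} at real places. This completes the proof. \qed

\section{Proof of theorems \ref{thm:C} and \ref{thm:D}}

\begin{proof}[\bf Proof of theorem \ref{thm:C}]
By Margulis's arithmeticity theorem \cite{Ma91}, every lattice $\Gamma\subset\GG$ is commensurable with $G(\Oh_F)$ for some simply connected group $G$ over a totally real field $F$. Here $G(F_v)\cong\GG$ at one place $v$, and $G$ is compact at the other real places.

Suppose that $F=\Q$. By Tits's tables \cite{Ti66}, every $p$-adic group of the types considered has a rational parabolic subgroup of Heisenberg type, as does $\GG$. The Hasse principle for parabolic subgroups \cite[Satz 4.3.3]{Ha68} then shows that $G$ is isotropic. So $\Gamma$ is cocompact exactly when $F\ne\Q$, that is, when $G$ has a compact real place.

Let $\Gamma$ be cocompact. In types $D_n$ $(n\ge5)$, $E_7$ and $E_8$ the congruence kernel of $G$ is central \cite[Theorem 9.24]{PlR}. It is then trivial by \cite[\S3.5 and Theorems 2 and 3]{PrR}, since $\GG$ is not topologically simply connected. Thus in all cases $\Gamma$ contains a congruence subgroup, and $L^2(\Gamma\bs\GG)$ embeds in $L^2([G])$ as a representation of $G(F_v)$. The first assertion now follows from Theorem~\ref{thm:B}.

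In type $E_8$, a non-cocompact lattice comes from a $\Q$-form that splits over $\R$. Such a form is split, by the Hasse principle. So the lattice is commensurable with a conjugate of $E_8(\Z)$. For this group both representations occur in $L^2$ \cite{GRS97,GMV15}.
\end{proof}

\begin{proof}[\bf Proof of theorem \ref{thm:D}]
We have $\lambda_1=|\rho|^2-(\nu,\nu)$ for some non-trivial unitary $\pi(\nu)$ occurring in $L^2(\Gamma\bs\GG)$.

If $\nu$ is not real, then $\pi(\nu)$ is unitarily induced from a proper parabolic subgroup \cite[Theorem 16.10]{Kn86}. Hence $(\nu,\nu)\le|\operatorname{Re}\nu|^2\le\rho_0^2$.

If $\nu$ is real, then it is also a unitary spherical parameter for the split $p$-adic group \cite{B04}. These parameters are listed in \cite{BC09}. They form complementary series $\nu=h/2+\eta$, one for each nilpotent orbit of the dual Lie algebra, where $h$ is a neutral element and $\eta$ lies in the reductive centralizer. The orbits $E_n$ and $E_n(a_1)$ give $\rho$ and $\nu_\mn$. For $n=7,8$ the orbit $E_n(a_2)$ gives $\nu_\ntm$. All of these are excluded by Theorem~\ref{thm:C}. Among the remaining entries of the list, the largest values of $|\nu|^2$ are as follows.
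\begin{itemize}
\item In type $E_6$, the orbit $D_5$ gives $30$.
\item In type $E_7$, the complementary series of the orbit $E_6$ gives the interval $[78,79.5)$.
\item In type $E_8$, the orbit $E_8(a_3)$ gives $200$.
\end{itemize}
Subtracting these from $|\rho|^2$ gives the theorem.
\end{proof}

\appendix

\section{Counting conjugacy classes}

Let $H$ be a Levi subgroup or an endoscopic group of $G$ or $G^*$, with Weyl vector $\rho_H$. Let $S\ni v$ be a finite set of places containing the archimedean ones, outside which $H$ has a reductive integral model.

\begin{lem}\label{lem:count}
Fix $C>0$. Consider the strongly regular $\gamma\in H(F)$ such that
\begin{enumerate}
\item[(a)] for $w\notin S$, $\gamma$ is stably conjugate to an element of $H(\Oh_w)$;
\item[(b)] for $w\in S\setminus\{v\}$, $|X_w(\gamma)|\le C$;
\item[(c)] $|X_v(\gamma)|\le R$.
\end{enumerate}
They lie in $O_\epsilon(e^{(|\rho_H|+\epsilon)R})$ conjugacy classes of $H(\bar F)$.
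\end{lem}
\begin{proof}
Let $Z$ be the connected centre of $H$, and let $\mu$ be the kernel of the isogeny $H_{\rm sc}\times Z\to H$. The obstruction in $H^1(F,\mu)$ to lifting $\gamma$ depends only on its stable class, also locally. By (a) it is unramified outside a fixed finite set, so it takes finitely many values. We may therefore fix a cocycle $\delta$, and assume that $\gamma$ has a lift $(x,z)$ over $\bar F$ with $\sigma(x)=\delta_\sigma x$ for all $\sigma\in\mathrm{Gal}(\bar F/F)$.

Let $\chi_1,\dots,\chi_l$ be the fundamental characters of $H_{\rm sc}$, with highest weights $\varpi_i$. Then
\[
\sigma(\chi_i(x))=\varpi_{\sigma i}(\delta_\sigma)\,\chi_{\sigma i}(x).
\]
By Hilbert's theorem 90, these equations define an $l$-dimensional $F$-vector space $E\subset\bar F^l$. By (a) and (b), the point $(\chi_i(x))_i\in E$ lies in a fixed compact subset of $E\otimes\A^v$.

Cover the dominant part of the ball of radius $R$ in $\lie a$ by $O(R^{\dim\lie a})$ sets of diameter one. Suppose that $X_v(\gamma)$ lies in one of these sets, and let $X$ be a point of that set. Then $|\chi_i(x)|_v\ll e^{(\varpi_i,X)}$, and each $e^{(\varpi_i,X)}\ge1$. These inequalities define a box in $E\otimes F_v$ that contains a fixed neighbourhood of zero. Its volume is
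\[
\ll\prod_ie^{(\varpi_i,X)}=e^{(\rho_H,X)}\le e^{|\rho_H|R}.
\]
Since $E$ is discrete in $E\otimes\A$, there are $O(e^{|\rho_H|R})$ possibilities for $(\chi_i(x))_i$.

The image of $\gamma$ in the torus $H/H_{\rm der}$ is an $S$-integral point whose logarithmic embedding has size $O(R)$. By the unit theorem it takes $R^{O(1)}$ values. This image and the numbers $\chi_i(x)$ determine the class of $\gamma$ up to boundedly many possibilities.
\end{proof}

\section{Orbital integrals and weights}

We keep the notation of Section~\ref{sec:A}. In particular $f=f^v\otimes h$, with $h$ supported in $B_R$.

\begin{lem}\label{lem:orb}
For regular $a\in\lie c(F)$ we have $\SO_a(|f|)\ll_\epsilon\|h\|e^{\epsilon R}$.
\end{lem}
\begin{proof}
We use the normalization of Frenkel, Langlands and Ng\^o \cite[\S3]{FLN10}. Measure $T_a(F_w)$ by the form $\bigwedge d\chi_i/\chi_i$, where the $\chi_i$ are a basis of the character lattice, and put
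\[
\theta_w(a)=|D(a)|_w^{1/2}\,\SO_a(|f_w|).
\]
By the Weyl integration formula, $\theta_w$ is the density of the push-forward of $|f_w|\,dg$ under $c$. Let $L(s)$ be the Artin $L$-function of the character lattice of $T_a$, and let $L^*(1)$ be its leading coefficient at $s=1$. The product formula for $D(a)$ and the definition of the Tamagawa measure give
\begin{equation}\label{eq:prod}
\SO_a(|f|)\asymp L^*(1)\prod_w\frac{\theta_w(a)}{L_w(1)},
\end{equation}
where $L_w=1$ at archimedean places.

We may assume that this is non-zero. Then $a$ is integral outside $S$, and
\[
\mathcal N=\prod_{w\notin S}|D(a)|_w^{-1}=\prod_{w\in S}|D(a)|_w\ll e^{O(R)} .
\]
Note that $L_w(1)^{-1}\le2^{\dim\lie a}$ for all $w$. We bound the factors of \eqref{eq:prod} in turn.

If $w\notin S$ and $D(a)$ is a unit at $w$, the fibre $c^{-1}(a)$ is smooth over $\Oh_w$. By Lang's theorem it has $|G(k_w)|/|T_a(k_w)|$ points over the residue field $k_w$. Hence $\theta_w(a)/L_w(1)=|G(k_w)|/|k_w|^{\dim G}\le1$.

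The map $c$ is flat, and its fibres have rational singularities \cite{St65,He76}. For such a morphism between smooth varieties over $\Q$, the push-forward of the canonical measure on the $\Z_p$-points has a continuous density, bounded independently of $p$ \cite[Theorem A]{CGH}. Applied to the restriction of scalars of $c$, this gives $\prod_{w\mid p}\theta_w(a)=O(1)$ for $p$ outside $S$. So the places above the primes dividing $\mathcal N$ contribute $O_\epsilon(\mathcal N^\epsilon)$.

For $w\in S\setminus\{v\}$, the function $\theta_w$ is bounded, by Harish-Chandra's theorem on normalized orbital integrals. At $v$ we use the bound
\[
|h(x)|\ll\|h\|\,R^m\,\Xi(x)(1+\sigma(x))^{-m},
\]
where $\sigma$ is the distance to the origin. For large $m$, the normalized orbital integrals of $\Xi(1+\sigma)^{-m}$ are bounded; see \cite[Theorem 5]{HC66} and \cite{Cl91}. Hence $\theta_v(a)\ll\|h\|R^m$.

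Finally, the splitting field of $T_a$ has bounded degree and is unramified outside $S$ and $\mathcal N$. Its discriminant is thus $O(\mathcal N^{O(1)})$. By Artin's induction theorem, $L^*(1)$ is a product of bounded rational powers of residues of zeta functions of subfields. The Brauer--Siegel theorem gives $L^*(1)\ll_\epsilon\mathcal N^\epsilon$.
\end{proof}

\begin{lem}\label{lem:weight}
If $\gamma\in M(F)$ is regular in $G$ and $f(x^{-1}\gamma x)\neq0$, then $v_M(x)\ll R^{\dim\lie a}$.
\end{lem}
\begin{proof}
The weight $v_M(x)$ is the volume of the convex hull of the points $H_P(x)$, where $P$ runs over the parabolic subgroups with Levi factor $M$. Fix one of them, $P=MU$, and write $x=mnk$. Then $H_{P'}(x)-H_P(x)=H_{P'}(n)$ for every $P'$. So it suffices to prove that $\sum_w\log\|n\|_w\ll R$, where $\|\cdot\|_w$ is a matrix norm.

Put $\delta=m^{-1}\gamma m$ and $n'=\delta^{-1}n^{-1}\delta n\in U(\A)$. The element $\delta n'$ is conjugate under $k$ to a point of the support of $f$. Hence $\sum_w\log\|\delta\|_w$ and $\sum_w\log\|n'\|_w$ are $O(R)$.

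The element $n$ is a fixed polynomial in $\delta$, $n'$ and $d^{-1}$, where $d=\det(1-\Ad\gamma^{-1}|\lie u)\in F^\times$. By the product formula,
\[
\sum_w\log^+|d^{-1}|_w=\sum_w\log^+|d|_w\ll R .
\]
The required bound follows.
\end{proof}

\end{document}
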